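# Global well-posedness for the nonlinear Schrödinger equation on a half space with large Dirichlet data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $i\partial_tu+\Delta u+\lambda|u|^pu=0$ on $\mathbb R^n_+$, $n\ge2$, with large initial data in $H^s$ and large Dirichlet data in the trace space $\mathcal H^s$, $0\le s\le2$. For $n\ge4$ and $s\ge1$ we prove global well-posedness for every $p<4/n$ and both signs of $\lambda$. This range is optimal in the focusing case and answers, in these dimensions, a question of Fan, Li and Liu. In $L^2$ we raise their bound $p\le2/n$ to $p\le4/(n+2)$. If $n\ge4$ and the boundary datum lies in $\mathcal H^1$, every $L^2$ initial datum gives a global solution for all $p<4/n$. In the defocusing case we reach all $p<4/(n-2)$ for $1\le s\le2$. The additional boundary regularity assumed in earlier work is removed for $p<4/n$, and for larger $p$ it is removed above an explicit value of $s$.

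## 1. Introduction

Let $\Omega=\mathbb R^n_+$, $n\ge2$, with points $x=(x',x_n)$. This paper concerns the initial-boundary value problem

$$
\begin{cases}
i\partial_tu+\Delta u+\lambda F(u)=0,& x\in\Omega,\ t>0,\\
u(x,0)=u_0(x),\qquad u(x',0,t)=h(x',t),
\end{cases}
\tag{1.1}
$$

where $F(u)=|u|^pu$, $p>0$ and $\lambda\in\mathbb R\setminus\{0\}$. The equation is focusing for $\lambda>0$ and defocusing for $\lambda<0$. Its scaling exponent is $s_c=\frac n2-\frac2p$.

When $h=0$, odd reflection turns (1.1) into a Cauchy problem, and conservation of mass gives global $L^2$ solutions for $p<4/n$ [17]. A nonzero $h$ acts as a wave maker. It injects mass and energy at rates that involve the unknown normal derivative of $u$.

Global solutions with smooth boundary data on general domains were constructed by Strauss and Bu [15] and by Bu, Tsutaya and Zhang [5]. On the half line, the low regularity local theory is due to Holmer [10] and to Bona, Sun and Zhang [4]. The latter also proved global results for $s\ge1$. Ran, Sun and Zhang [14] introduced the trace space $\mathcal H^s$ on the half plane. Audiard [1] developed its theory in all dimensions and obtained local solutions, and small global solutions, in $H^1$.

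The closest work is that of Fan, Li and Liu [8], who prove global well-posedness of (1.1) in the following ranges.

- For $1\le s<\frac52$ and $p\ge\lceil s\rceil-1$, they require $p\le\frac4{n+1}$ if $\lambda>0$, and $p<\frac4{n-2}$ if $\lambda<0$. The last bound drops to $\frac8{3(n-2)}$ when $1<s<2$. For $s<2$ they also assume $h\in H^1$.
- For $s=0$, they require $p\le\frac2n$ and $(n,p)\ne(2,1)$.
- For $0<s<1$, they cover part of the range $p\le\min\{1,\frac{2(1+s)}n\}$. When $n\ge6$ they need $p\le\frac{6-4s}{3(n-2)}$.

In [8, Remark 4.12] they ask whether $\frac4{n+1}$ can be replaced by $\frac4n$. They observe there that their method does so for $n=4$, $s=1$, and that $h\in H^1$ can be dropped for $s=1$, $n\le3$, $p\le1$. We enlarge each of the three ranges above.

### 1.1. Statement of results

For $k=k(x',t)$ on $\mathbb R^{n-1}\times\mathbb R$, put

$$
\|k\|_{\mathcal H^s}^2=\iint(1+|\xi'|^2+|\tau|)^s\,\big|\tau+|\xi'|^2\big|^{1/2}\,|\widehat k(\xi',\tau)|^2\,d\xi'd\tau .
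$$

Let $\mathcal H^s_+$ be the space of restrictions to $t>0$. We lift $k$ to a solution of the linear equation on $\Omega\times\mathbb R$ by

$$
Bk(x,t)=(2\pi)^{-n}\iint e^{i(x'\cdot\xi'+t\tau)}e^{-x_n\sqrt{\tau+|\xi'|^2}}\,\widehat k(\xi',\tau)\,d\xi'd\tau,
$$

where $\sqrt{-a}=-i\sqrt a$ for $a>0$. Let $\Delta_D$ be the Dirichlet Laplacian, and let $H^s_D$ be the domain of $(-\Delta_D)^{s/2}$. Set $\mathcal D^s=\mathcal H^s\times H^s_D$, with norm $\|\cdot\|_{\mathcal D^s}$.

We always assume $(n-2)p<4$, and we write

$$
\rho=p+2,\qquad q=\frac{4\rho}{np}>2,\qquad Z(u;I)=\big\||u|^p\big\|_{L^{q/(q-2)}(I;L^{\rho/p})}.
$$

**Definition 1.1.** A datum $d=(k,w_0)\in\mathcal D^s$ *represents* the pair $u_0=Bk(0)+w_0$, $h=k|_{t>0}$. A *solution* on $[0,T]$ is a function $u\in C([0,T];L^2)\cap L^q(0,T;L^\rho)$ with $Z(u;[0,T])<\infty$ and

$$
u(t)=\Phi_d(u)(t):=Bk(t)+e^{it\Delta_D}w_0+i\lambda\int_0^te^{i(t-t')\Delta_D}F(u(t'))\,dt'. \tag{1.2}
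$$

The problem is *globally well-posed in $H^s$* if every $d\in\mathcal D^s$ has a unique solution $u\in C([0,\infty);H^s)$, and $d\mapsto u$ is continuous into $C([0,T];H^s)$ for each $T$.

The condition on $Z$ is automatic if $p<4/n$ or $u\in C_tH^1$. Every pair in $H^s\times\mathcal H^s_+$ that satisfies the compatibility conditions of [1, 8] is represented by some $d\in\mathcal D^s$. The solution does not depend on the representative (Remark 2.2).

**Theorem 1.2 (mass-subcritical powers).** *Let $n\ge2$, $0<p<4/n$ and $0\le s\le2$. Then (1.1) is globally well-posed in $H^s$ in each of the following cases:*

(a) *$p\le1$ and $(n+2-2s)p\le4$, the latter meaning $s\ge s_c+1$;*

(b) *$s\ge1$ and $\lambda<0$;*

(c) *$s\ge1$ and $p\le\frac4{n+1}$.*

*In particular, this holds in $L^2$ for $p\le\frac4{n+2}$. For $n\ge4$ and $1\le s\le2$ it holds for all $p<\frac4n$.*

The initial datum can be rougher than the boundary datum.

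**Theorem 1.3 (rough initial data).** *Let $p\le1$, $p<4/n$ and $\kappa=\max\{0,s_c+1\}<1$. For every $u_0\in L^2(\Omega)$ and $h\in\mathcal H^\kappa_+$, the solution of (1.1) is global. No compatibility condition is needed.*

**Theorem 1.4 (larger defocusing powers).** *Let $\lambda<0$, $\frac4n\le p<\frac4{n-2}$ and $1\le s\le2$.*

(a) *If $s>1+\dfrac{3s_c}{4-s_c}$, then (1.1) is globally well-posed in $H^s$.*

(b) *For any $s\in[1,2]$, each $d\in\mathcal D^s$ with $\partial_th\in L^2(\mathbb R^{n-1}\times\mathbb R_+)$ has a unique solution in $C([0,\infty);H^s)$. The solution depends continuously on $d$ as long as $\|\partial_th\|_{L^2}$ stays bounded.*

**Remark 1.5.** The bound $4/n$ is optimal for $\lambda>0$. If $p\ge4/n$, $h=0$ and $u_0\in C_c^\infty(\Omega)$ has negative energy, the odd extension blows up by Glassey's argument [9].

For $n\ge2$ and $s\le2$, our ranges contain those of [8]. The local solutions of [8, Theorem 1.3] satisfy (1.2), by uniqueness for the linear problem. Wherever that theorem and ours both apply, its blow-up criterion therefore shows that they are global, with the trace properties stated there.

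**Remark 1.6.** The natural goal is global well-posedness for all $s\ge0$ and $p<4/n$. We neither prove nor disprove it. Two cases remain:

- $\lambda>0$, $n\in\{2,3\}$ and $\frac4{n+1}<p<\frac4n$;
- $s<1$ outside case (a) of Theorem 1.2.

If $n\ge4$ or $\lambda<0$, the data with global solutions do form a dense $G_\delta$ subset of $\mathcal D^0$ for every $p<4/n$. This follows from Theorem 1.2 and Proposition 3.2.

As in [8], we estimate the mass of $u$ minus a linear solution. There the increment is bounded by Hölder's inequality at fixed time. We instead bound $F(u)$ in a dual Strichartz norm on each interval of the local theory and add the squares, so that only the square root of the number of intervals is lost. Counting local intervals is familiar from Vargas and Vega [19], and the doubling-time argument from Colliander, Holmer and Tzirakis [7].

To propagate regularity we combine Kato's use of the time derivative [11] with the nonlinear interpolation of Tartar [16] and Bona and Scott [3], which was used on the half line in [4]. This needs no lower bound on $p$. For the corresponding Cauchy theory see [13, 18]. Our $H^1$ estimates start from the boundary momentum identity of [4, 8, 15]. We apply it together with a modified energy, from which the rough part of the boundary datum has been subtracted.

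Section 2 contains the linear estimates, Section 3 the local theory, and Section 4 the a priori estimates and the proofs of the theorems.

### 1.2. Notation

- Spatial norms are taken on $\Omega$. We write $\|\cdot\|_r$ for the $L^r$ norm, $\langle f,g\rangle=\int_\Omega f\bar g$, and $\int_\partial$ for integration over $x_n=0$.
- A pair $(a,b)$ is admissible if $2\le a\le\infty$, $2\le b<\infty$ and $\frac2a=n(\frac12-\frac1b)$. The pair $(q,\rho)$ is admissible.
- $S(I)=L^\infty(I;L^2)\cap L^q(I;L^\rho)$.
- For a solution $u$ we put $v=Bk$ and $w=u-v$.
- $\delta_\eta f=f(\cdot+\eta)-f$ denotes a difference in time.
- When $p<4/n$ we put $\sigma=-s_c>0$, so that $1-\frac{np}4=\frac{p\sigma}2$.

## 2. Linear estimates

Since $\|k\|_{\mathcal H^0}\approx\|e^{-it\Delta'}k\|_{\dot H^{1/4}(\mathbb R;L^2)}$, where $\Delta'$ is the Laplacian in $x'$, we have

$$
\|k\|_{L^4(\mathbb R;L^2(\mathbb R^{n-1}))}\lesssim\|k\|_{\mathcal H^0}. \tag{2.1}
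$$

### 2.1. The boundary operator

The estimates below are essentially in [1], and the endpoint case is in [8]. We recall the proof because its kernel bound is used again.

**Proposition 2.1.** *The operator $B$ commutes with time translations and has the following properties.*

(i) *It is bounded from $\mathcal H^s$ to $C_b(\mathbb R;H^s)$ for $0\le s\le2$.*

(ii) *For $0\le s\le1$ and admissible $(a,b)$, we have $\|Bk\|_{L^a(\mathbb R;W^{s,b})}\lesssim\|k\|_{\mathcal H^s}$.*

(iii) *If $k\in\mathcal H^2$, then $v=Bk\in C^1(\mathbb R;L^2)$ and $\partial_tv=B\partial_tk=i\Delta v$. Moreover $v|_{x_n=0}=k$ and $\|\partial_nv|_{x_n=0}\|_{\mathcal H^0}\lesssim\|k\|_{\mathcal H^1}$.*

(iv) *If $k\in\mathcal H^0$ vanishes for $0<t<T$, then $Bk(t)=e^{it\Delta_D}Bk(0)$ on $[0,T]$.*

*Proof.* Substitute $\tau=\pm m^2-|\xi'|^2$ with $m>0$, and put $\psi_\pm(\xi',m)=2m\widehat k(\xi',\pm m^2-|\xi'|^2)$. Then $Bk(t)=U_-(t)\psi_-+U_+(t)\psi_+$ on $\Omega$. Here $U_-(t)\psi$ is the free wave whose initial Fourier transform is $1_{m>0}\psi$, and

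$$
U_+(t)\psi=(2\pi)^{-n}\int_{\mathbb R^{n-1}}\int_0^\infty e^{ix'\cdot\xi'-m|x_n|+it(m^2-|\xi'|^2)}\psi\,dm\,d\xi'.
$$

Moreover $\sum_\pm\|(1+|\xi'|+m)^s\psi_\pm\|_{L^2}\approx\|k\|_{\mathcal H^s}$.

By Plancherel's theorem and the $L^2$ boundedness of the Laplace transform, $U_\pm(t)$ are uniformly bounded into $L^2(\mathbb R^n)$. The kernel of $U_+(t)U_+(t')^*$ is a multiple of the free kernel on $\mathbb R^{n-1}$ times

$$
\int_0^\infty e^{i(t-t')m^2-m(|x_n|+|y_n|)}\,dm.
$$

Van der Corput's lemma bounds this integral by $C|t-t'|^{-1/2}$. The same argument applies to $U_-$, so

$$
\|U_\pm(t)U_\pm(t')^*\|_{L^1\to L^\infty}\lesssim|t-t'|^{-n/2}. \tag{2.2}
$$

By the Keel–Tao theorem [12], these two bounds imply $\|U_\pm\psi\|_{L^aL^b}\lesssim\|\psi\|_{L^2}$ for all admissible pairs.

A spatial derivative on $\Omega$ multiplies $\psi_\pm$ by $i\xi_j$, $im$ or $-m$. This gives (i) and (ii) for integer $s$, and interpolation gives the other values. Part (iii) follows from the formula for $B$ and density.

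For (iv), mollify $k$ in $(x',t)$. On $(\varepsilon,T-\varepsilon)$ the lift of the mollified function is a solution in $C_tH^2_D\cap C^1_tL^2$, hence an orbit of $e^{it\Delta_D}$. Now let $\varepsilon\to0$. ∎

**Remark 2.2.** By (iv), the map $\Phi_d$ depends only on $(u_0,h)$.

For $s<\frac12$ we have $H^s_D=H^s$, and for $s>\frac12$ the space $H^s_D$ is the kernel of the trace. In these cases any extension $k\in\mathcal H^s$ of $h$ gives a representative of a compatible pair.

For $s=\frac12$, extend $u_0$ to $\phi\in H^{1/2}(\mathbb R^n)$, and let $k_1$ be the trace of $e^{it\Delta}\phi$ on $x_n=0$. The compatibility condition of [1] implies that $h-k_1$, extended by zero to $t<0$, is an element $k_2$ of $\mathcal H^{1/2}$. Causality gives $Bk_2(0)=0$ [1, 8]. The function $Bk_1(0)$ extends to $\mathbb R^n$ with Fourier transform $1_{m>0}(\widehat\phi(\xi',m)+\widehat\phi(\xi',-m))$. Hence $u_0-B(k_1+k_2)(0)$ is the restriction of an odd function in $H^{1/2}(\mathbb R^n)$, and it belongs to $H^{1/2}_D$.

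### 2.2. Higher integrability

**Lemma 2.3.** (i) *Let $0\le\kappa\le1$ and $\frac nr=\frac n2-1-\kappa>0$. Then*

$$
\|Bk\|_{L^2(\mathbb R;L^r)}\lesssim\|k\|_{\mathcal H^\kappa}.
$$

(ii) *Let $n\in\{2,3\}$ and $\kappa=\frac{n-2}2$. Then, for $6\le r<\infty$,*

$$
\|Bk\|_{L^2(0,T;L^r)}\le C_T\,r^{1/2}\|k\|_{\mathcal H^\kappa}.
$$

*Proof.* Part (i) is the endpoint case of Proposition 2.1(ii), followed by Sobolev embedding.

For $n=2$, interpolation in (2.2) bounds $U_\pm(t)U_\pm(t')^*$ from $L^{r'}$ to $L^r$ by $C|t-t'|^{-1+2/r}$, with $C$ independent of $r$. Since $\int_{-T}^T|t|^{-1+2/r}dt=rT^{2/r}$, Young's inequality and the $TT^*$ argument give (ii).

For $n=3$, write $k=\sum_{j\ge0}k_j$, where $1+|\xi'|^2+|\tau|\approx4^j$ on the support of $\widehat{k_j}$. Proposition 2.1(ii) and the inequality $\|f\|_\infty^2\lesssim\|f\|_6\|f\|_{W^{1,6}}$ give

$$
\|Bk_j\|_{L^2L^r}\lesssim2^{j(\frac12-\frac3r)}\|k_j\|_{\mathcal H^0},
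$$

uniformly in $r\ge6$. Now sum by Cauchy–Schwarz, using $\sum_j2^{-6j/r}\lesssim r$. ∎

## 3. Local well-posedness for the nonlinear Schrödinger equation

By odd reflection, $e^{it\Delta_D}$ satisfies the usual homogeneous and inhomogeneous Strichartz estimates [12]. Hölder's inequality gives

$$
\|F(u)-F(\tilde u)\|_{L^{q'}(I;L^{\rho'})}\lesssim\big(Z(u;I)+Z(\tilde u;I)\big)\|u-\tilde u\|_{L^q(I;L^\rho)}. \tag{3.1}
$$

It also gives

$$
Z(u;I)\le|I|^{1-\frac2q}\|u\|^p_{L^\infty(I;L^\rho)},\qquad
Z(u;I)\le|I|^{\frac{p\sigma}2}\|u\|_{L^q(I;L^\rho)}^p, \tag{3.2}
$$

where the second bound requires $p<4/n$. Note that $u(\cdot+t_0)$ is a solution with datum $(k(\cdot+t_0),w(t_0))$.

### 3.1. Local $L^2$ solutions

**Lemma 3.1.** *Let $u,\tilde u$ be solutions on $I=[0,T]$ with data $d,\tilde d$, and suppose $Z(u;I),Z(\tilde u;I)\le A$. Then, for each admissible $(a,b)$,*

$$
\|u-\tilde u\|_{L^a(I;L^b)}\le C(A,b)\|d-\tilde d\|_{\mathcal D^0}.
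$$

*In particular, solutions are unique.*

*Proof.* Split $I$ into $C(A)$ intervals on which both $Z$ norms are small. On each of them apply (3.1), the Strichartz estimates and Proposition 2.1(ii), and then iterate. ∎

**Proposition 3.2.** *Let $p<4/n$ and $\|k\|_{\mathcal H^0}+\|w(t_0)\|_2\le R$. Then the solution exists on $J=[t_0,t_0+cR^{-2/\sigma}]$, and*

$$
\|u\|_{L^a(J;L^b)}\le C_bR\quad\text{for every admissible }(a,b). \tag{3.3}
$$

*Thus $\|w(t)\|_2\to\infty$ at a finite maximal time. If the solution exists on $[0,T]$, then the solutions with data in some $\mathcal D^0$-neighbourhood of $d$ exist on $[0,T]$ and are uniformly bounded in $S([0,T])$.*

*Proof.* By (3.1) and (3.2), the integral equation is a contraction on a ball of radius $CR$ in $S(J)$ once $|J|^{p\sigma/2}R^p$ is small. The Strichartz estimates then give (3.3).

For the last assertion take $R=2+\|k\|_{\mathcal H^0}+\sup_{[0,T]}\|w\|_2$. As long as another solution satisfies $\|\tilde k\|_{\mathcal H^0}+\|\tilde w(t)\|_2\le R$, (3.3) bounds its $Z$ norm in terms of $R$ and $T$. If $\tilde d$ is close to $d$, Lemma 3.1 improves the bound $R$ to $R-1$. A continuity argument finishes the proof. ∎

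### 3.2. Local $H^2$ solutions

Put $X=L^2$ if $p<4/n$, and $X=H^1$ otherwise. We say that a solution on $[0,T]$ is *$A$-bounded* if

$$
Z(u;[0,T])+\|u\|_{L^\infty(0,T;X)}\le A.
$$

Sobolev embedding and interpolation give

$$
\|F(f)\|_2\lesssim\|f\|_X^p\|f\|_{H^\theta},\qquad\theta<2, \tag{3.4}
$$

with $\theta=\frac{np}2$ if $X=L^2$ and $\theta=\frac{(n-2)p}2$ if $X=H^1$.

Suppose that $d\in\mathcal D^2$, $u(0)=u_0$ and $\partial_tu\in S([0,T])$. Differentiating (1.2) gives

$$
\partial_t\Phi_d(u)=B\partial_tk+ie^{it\Delta_D}\big(\Delta w_0+\lambda F(u_0)\big)+i\lambda\int_0^te^{i(t-t')\Delta_D}F'(u)\partial_tu\,dt', \tag{3.5}
$$

where $F'$ is the real differential of $F$.

**Proposition 3.3.** *Let $d\in\mathcal D^2$.*

(i) *There is a solution, bounded in $H^2$, on an interval whose length depends only on $\|d\|_{\mathcal D^2}$.*

(ii) *Every $A$-bounded solution on $[0,T]$ belongs to $C_tH^2\cap C_t^1L^2$, and*

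$$
\|u\|_{C([0,T];H^2)}\le C(A)\|d\|_{\mathcal D^2}.
$$

*Among $A$-bounded solutions, $d\mapsto u$ is continuous from $\mathcal D^2$ to $C([0,T];H^2)$.*

*Proof.* (i) We follow Kato [11]. Consider the set of $u$ with $u(0)=u_0$ and $\|u\|_{L^\infty H^2}+\|\partial_tu\|_S\le L$ on $[0,T_0]$. It is complete in the metric of $S$. On this set, interpolation gives $\|u(t)-u_0\|_{2p+2}\lesssim Lt^\varepsilon$ for some $\varepsilon>0$. Hence

$$
\|F(u(t))\|_2\le\|F(u_0)\|_2+CT_0^\varepsilon L^{p+1},\qquad
\|F'(u)\partial_tu\|_{L^{q'}L^{\rho'}}\lesssim T_0^{1-\frac2q}L^{p+1}.
$$

Formula (3.5) bounds $\partial_t\Phi_d(u)$ in $S$, and the equation then bounds $\Phi_d(u)$ in $H^2$. For $L$ large and $T_0$ small, $\Phi_d$ maps the set into itself. It is a contraction by (3.1).

(ii) Let $u_{\rm lin}=Bk+e^{it\Delta_D}w_0$. Since $\|\partial_tu_{\rm lin}\|_S\lesssim\|d\|_{\mathcal D^2}$, we have

$$
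\|u_{\rm lin}-u_0\|_{S([0,\eta])}\lesssim\eta\|d\|_{\mathcal D^2}.
$$

In (1.2), write $F(u)=F(u_0)+(F(u)-F(u_0))$. By (3.1), the contribution of the second term can be absorbed when $\eta$ is small. With (3.4), this gives

$$
\|u-u_0\|_{S([0,\eta])}\lesssim\eta\big(\|d\|_{\mathcal D^2}+\|F(u_0)\|_2\big)\le C(A)\,\eta\,\|d\|_{\mathcal D^2}.
$$

The datum of $u(\cdot+\eta)$ is therefore within $C(A)\eta\|d\|_{\mathcal D^2}$ of $d$ in $\mathcal D^0$. Applying Lemma 3.1 and letting $\eta\to0$, we obtain

$$
\|\partial_tu\|_{S([0,T])}\le C(A)\|d\|_{\mathcal D^2}.
$$

Now (3.5) shows that $u\in C^1_tL^2$. For every $t$,

$$
\Delta w=-i\partial_tw-\lambda F(u), \tag{3.6}
$$

in the sense of odd extensions.

We next show that $u(t)\in L^{2p+2}$. We know that $u(t)\in L^\rho$. If $u(t)\in L^\mu$ with $\rho\le\mu<2p+2$, then (3.6) gives $w(t)\in H^2+W^{2,\mu/(p+1)}$. Hence $u(t)\in L^{\mu_1}$, where

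$$
\frac1{\mu_1}=\max\Big\{\frac{p+1}\mu-\frac2n,\ \frac1{2p+2}\Big\}.
$$

Since $\frac2n-\frac p\mu\ge\frac2n-\frac p\rho>0$, finitely many steps reach $2p+2$. Thus $w(t)\in H^2_D$.

By (3.4) and (3.6),

$$
\|u\|_{H^2}\lesssim\|k\|_{\mathcal H^2}+\|u\|_2+\|\partial_tu\|_2+A^p\|u\|_{H^\theta}.
$$

Interpolate the last norm between $L^2$ and $H^2$, and use Lemma 3.1 with $\tilde u=0$. This gives the stated bound. Interpolation then yields $u\in C_tL^{2p+2}$, and (3.6) yields $u\in C_tH^2$.

Finally, let $d^\nu\to d$ in $\mathcal D^2$. Lemma 3.1 and the $H^2$ bound give $u^\nu\to u$ in $C_t(L^\rho\cap L^{2p+2})$. Hence $F'(u^\nu)\to F'(u)$ in $C_tL^{\rho/p}$. Subtracting the equations (3.5) and arguing as in Lemma 3.1, we get $\partial_tu^\nu\to\partial_tu$ in $S$. Convergence in $C_tH^2$ follows from (3.6). ∎

### 3.3. Intermediate regularity

Let $\mathcal A$ act on $\mathcal D^0$ by the multiplier $|\xi'|^2-i\tau$ on the first component and by $-\Delta_D$ on the second. For $j\ge0$ put

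$$
d_j=(1+4^{-j}\mathcal A)^{-1}d\in\mathcal D^2.
$$

Then $\|d_j\|_{\mathcal D^s}\le\|d\|_{\mathcal D^s}$, and $d_j\to d$ in $\mathcal D^s$. The first component of $d_j$ is

$$
k_j(t)=\int_0^\infty e^{-y}\,e^{4^{-j}y\Delta'}k(t+4^{-j}y)\,dy.
$$

It uses only future values of $k$, so

$$
\|\partial_tk_j\|_{L^2(t>0)}\le\|\partial_th\|_{L^2(t>0)}. \tag{3.7}
$$

**Proposition 3.4.** *Let $0<s<2$ and $d\in\mathcal D^s$. Suppose that for $j\ge j_0$ the solutions $u_j$ with data $d_j$ exist on $[0,T]$ and are $A$-bounded. Then $d$ has a solution $u\in C([0,T];H^s)$. On any set of data for which the same $A$ and $j_0$ work, the map $d\mapsto u$ is continuous from $\mathcal D^s$ to $C([0,T];H^s)$.*

*Proof.* Put $c_j(d)=2^{j(s-2)}\|d_j\|_{\mathcal D^2}$. For $\mu\ge1$,

$$
\sum_{j\ge0}4^{j(s-2)}\mu^2(1+4^{-j}\mu)^{-2}\lesssim\mu^s.
$$

The spectral theorem therefore gives $\sum_jc_j(d)^2\lesssim\|d\|_{\mathcal D^s}^2$. We also have

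$$
\|d_{j+1}-d_j\|_{\mathcal D^0}\lesssim4^{-j}\|d_j\|_{\mathcal D^2},\qquad
\|d_{j+1}\|_{\mathcal D^2}\lesssim\|d_j\|_{\mathcal D^2}.
$$

By Lemma 3.1 and Proposition 3.3,

$$
\|u_{j+1}-u_j\|_S\le C(A)2^{-js}c_j,\qquad
\|u_{j+1}-u_j\|_{C_tH^2}\le C(A)2^{j(2-s)}c_j.
$$

Since $H^s=(L^2,H^2)_{s/2,2}$, the $J$-method [2] shows that $u_j$ converges to some $u$ in $C_tH^s\cap S$, with

$$
\|u-u_J\|_{C_tH^s}^2\le C(A)\sum_{j\ge J}c_j(d)^2. \tag{3.8}
$$

Fatou's lemma gives $Z(u;[0,T])\le A$, and (3.1) shows that $u$ solves (1.2).

If $d^\nu\to d$ in $\mathcal D^s$, then $(c_j(d^\nu))_j\to(c_j(d))_j$ in $\ell^2$. The tails in (3.8) are thus uniformly small. For fixed $J$ we have $u^\nu_J\to u_J$ in $C_tH^2$. This proves continuity. ∎

## 4. Global well-posedness for the nonlinear Schrödinger equation

### 4.1. $L^2$ a priori estimates

Let $p<4/n$. The odd extension of $w$ lies in $C_tL^2\cap L^qL^\rho$ and solves a Schrödinger equation with forcing in $L^{q'}L^{\rho'}$. Mollification in space therefore justifies the mass identity for $w$. Since $\langle F(u),u\rangle$ is real, it reads

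$$
\|w(t_2)\|_2^2-\|w(t_1)\|_2^2=2\lambda\operatorname{Im}\int_{t_1}^{t_2}\langle F(u),v\rangle\,dt. \tag{4.1}
$$

**Lemma 4.1.** *Suppose that $\|k\|_{\mathcal H^0}+\|w(t)\|_2\le R$ on an interval $I$. Let $2\le r<\infty$, and suppose that*

$$
\vartheta:=\frac{np}2-\frac n2+\frac nr\in[0,1].
$$

*Then*

$$
\|F(u)\|_{L^2(I;L^{r'})}\lesssim\big(|I|+R^{-2/\sigma}\big)^{1/2}R^{\,p+1+\vartheta/\sigma}. \tag{4.2}
$$

*For $p=1$ and $n\in\{2,3\}$, the constant is uniform in $r\ge6$.*

*Proof.* Put $b=(p+1)r'$ and $\frac2a=\frac\vartheta{p+1}$. Then $(a,b)$ is admissible and $a\ge2(p+1)$.

Divide $I$ into at most $1+|I|/\ell$ intervals $J$ of length at most $\ell=cR^{-2/\sigma}$. On each of them, (3.3) and Hölder's inequality in time give

$$
\|F(u)\|_{L^2(J;L^{r'})}=\|u\|_{L^{2(p+1)}(J;L^b)}^{p+1}\lesssim\ell^{(1-\vartheta)/2}R^{p+1}.
$$

Adding the squares gives the bound $(|I|+\ell)^{1/2}\ell^{-\vartheta/2}R^{p+1}$, which is (4.2).

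When $p=1$ and $r\ge6$ we have $2\le b\le\frac{12}5$. The constant in (3.3) is uniform in this range, by interpolation between its two ends. ∎

*Proof of Theorem 1.3.* Choose an extension $k\in\mathcal H^\kappa$ of $h$, and put $w_0=u_0-Bk(0)\in L^2$. Recall that $\kappa=\max\{0,1-\sigma\}$. Suppose that the maximal time $T_*$ is finite.

We claim that, if $R\ge2$ and $I\subset[0,T_*)$ are as in Lemma 4.1, then

$$
\int_I|\langle F(u),v\rangle|\,dt\le C\big(|I|+R^{-2/\sigma}\big)^{1/2}R^2(\log R)^{1/2}, \tag{4.3}
$$

where $C$ depends on $T_*$ and $\|k\|_{\mathcal H^\kappa}$. We bound the left side by $\|F(u)\|_{L^2L^{r'}}\|v\|_{L^2L^r}$. The power of $R$ in (4.2) is at most $2$ exactly when $\vartheta\le\sigma(1-p)$. There are three cases.

*Case 1: $p<1$ and $p\le\frac2n$.* Take $r=\frac2{1-p}$, so that $\vartheta=0$. The pair $(\frac4{np},r)$ is admissible, so $v\in L^2(0,T_*;L^r)$.

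*Case 2: $\frac2n<p<1$.* Then $n\ge3$. Define $r$ by $\frac nr=\frac n2-1-\kappa$. This number is positive: it equals $\frac n2-1$ if $\kappa=0$, and $\frac2p-2$ otherwise. Lemma 2.3(i) gives $v\in L^2L^r$. Here

$$
\vartheta=\tfrac{np}2-1-\kappa=1-p\sigma-\kappa .
$$

If $\kappa=0$, then $\sigma\ge1$, and so $0<\vartheta<1$ and $\vartheta\le\sigma(1-p)$. If $\kappa=1-\sigma$, then $\vartheta=\sigma(1-p)\in(0,1)$.

*Case 3: $p=1$.* Then $n\in\{2,3\}$, $\kappa=\frac{n-2}2$ and $\vartheta=\frac nr$. Take $r=6+\log R$. Then $R^{\vartheta/\sigma}\lesssim1$, and Lemma 2.3(ii) gives $\|v\|_{L^2(0,T_*;L^r)}\lesssim(\log R)^{1/2}$.

This proves (4.3).

By Proposition 3.2, $\|w(t)\|_2\to\infty$ as $t\to T_*$. For large $j$, let $t_j$ be the first time at which $\|w(t)\|_2=2^j$. Apply (4.1) and (4.3) on $[t_j,t_{j+1}]$ with $R=2^{j+2}$. We obtain

$$
1\lesssim j\,\big(t_{j+1}-t_j+4^{-j/\sigma}\big).
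$$

Hence $t_{j+1}-t_j\gtrsim1/j$ for large $j$. The harmonic series diverges, which contradicts $T_*<\infty$. ∎

### 4.2. $H^1$ a priori estimates

**Proposition 4.2.** *Let $d\in\mathcal D^2$, and let $u\in C_tH^2\cap C^1_tL^2$ be a solution on $[0,T']$, where $T'\le T$. Then $\sup_t\|u(t)\|_{H^1}\le C$ in each of the following cases.*

(i) *Either $\lambda<0$ and $1<p<\frac4n$, or $\lambda>0$, $n=2$ and $1<p\le\frac43$. Here $C$ depends only on $T$ and a bound for $\|d\|_{\mathcal D^1}$.*

(ii) *$\lambda<0$ and $\frac4n\le p<\frac4{n-2}$. Here $C$ depends only on $T$ and bounds for $\|d\|_{\mathcal D^1}$ and $\|\partial_th\|_{L^2}$.*

(iii) *$\lambda$ and $p$ are as in (ii), and $1+\frac{3s_c}{4-s_c}<s\le2$. Here $C$ depends only on $T$ and a bound for $\|d\|_{\mathcal D^s}$.*

*Proof.* Implicit constants have the dependence just stated. Put $g=\partial_nu|_{x_n=0}$ and

$$
M(t)=1+\sup_{[0,t]}\|u\|_2^2,\qquad E(t)=1+\sup_{[0,t]}\big(\|u\|_{H^1}^2+\|u\|_\rho^\rho\big).
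$$

By (2.1) and Proposition 2.1(iii), the trace of $\partial_nv$ is bounded in $L^2(\mathbb R^{n-1}\times(0,T))$. Integration in $x_n$ gives

$$
\int_\partial|k|^\mu\le\mu\|v\|_{(\mu-1)b'}^{\mu-1}\|\nabla v\|_b .
$$

Take $\mu=b=\rho$. In case (i), where $n\le3$, also take $\mu=2p+2$ and $b=6$. In both choices $H^1\subset L^{(\mu-1)b'}$, so Proposition 2.1 yields

$$
\int_0^T\!\!\int_\partial|k|^{p+2}\lesssim1,\qquad\text{and in case (i)}\quad\int_0^T\!\!\int_\partial|k|^{2p+2}\lesssim1. \tag{4.4}
$$

*Step 1: momentum and mass.* Let $Q=\operatorname{Im}\langle\partial_n(u+v),w\rangle$. Since $w$ has zero trace, we may integrate by parts in the difference quotients of $Q$. This gives

$$
Q'=2\operatorname{Im}\big(\langle\partial_nu,\partial_tu\rangle-\langle\partial_nv,\partial_tv\rangle\big).
$$

The equation for $u$ gives

$$
2\operatorname{Im}\langle\partial_nu,\partial_tu\rangle=\int_\partial\Big(|g|^2-|\nabla'k|^2+\frac{2\lambda}\rho|k|^\rho\Big).
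$$

The same identity holds for $v$ with $\lambda=0$, and the tangential terms cancel. Therefore

$$
Q'=\int_\partial\Big(|g|^2-|\partial_nv|^2+\frac{2\lambda}\rho|k|^\rho\Big).
$$

As $|Q|\lesssim(ME)^{1/2}$, we obtain $\|g\|_{L^2(\mathbb R^{n-1}\times(0,t))}\lesssim(ME)^{1/4}$.

Next, $\frac d{dt}\|u\|_2^2=2\operatorname{Im}\int_\partial g\bar k$. By (2.1), for $t_0\le t$,

$$
M(t)\le M(t_0)+C(t-t_0)^{1/4}\big(M(t)E(t)\big)^{1/4}. \tag{4.5}
$$

Taking $t_0=0$, we conclude that

$$
M\lesssim E^{1/3},\qquad\|g\|_{L^2(\mathbb R^{n-1}\times(0,t))}\lesssim E^{1/3}. \tag{4.6}
$$

*Step 2: modified energy.* Split $k=k^\flat+k^\sharp$ in $\mathcal H^2$, with $\|k^\sharp\|_{\mathcal H^1}\lesssim1$. Put $v^\sharp=Bk^\sharp$ and $y=u-v^\sharp$. Then $\partial_ty=i(\Delta y+\lambda F(u))$, and $y$ has trace $k^\flat$. Green's formula, applied to difference quotients in time, gives

$$
\frac d{dt}\Big(\frac12\|\nabla y\|_2^2-\frac\lambda\rho\|u\|_\rho^\rho\Big)
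=-\operatorname{Re}\int_\partial\partial_ny\,\overline{\partial_tk^\flat}-\lambda\operatorname{Re}\langle F(u),\partial_tv^\sharp\rangle .
$$

For $\lambda<0$, this and (4.6) imply

$$
E(t)\lesssim E(t)^{1/3}\Big(1+\|\partial_tk^\flat\|_{L^2(\mathbb R^{n-1}\times(0,T))}\Big)+\sup_{t'\le t}\Big|\int_0^{t'}\langle F(u),\partial_tv^\sharp\rangle\Big|. \tag{4.7}
$$

For $\lambda>0$, the same holds with $\sup_{[0,t]}\|u\|_\rho^\rho$ added on the right.

Case (ii) follows at once by taking $k^\sharp=0$.

*Step 3: case (i).* Take $k^\flat=0$. Since $\partial_tv=i\Delta v$, integration by parts gives

$$
|\langle F(u),\partial_tv\rangle|\lesssim\int_\Omega|u|^p|\nabla u||\nabla v|+\int_\partial|k|^{p+1}|\partial_nv|.
$$

The time integral of the boundary term is bounded, by (4.4).

If $n=2$, put $\frac1b=\frac12-\frac p\rho$, which is positive because $p<2$. The interior term is at most

$$
\|u\|_\rho^p\|\nabla u\|_2\|\nabla v\|_b\le E^{\frac12+\frac p{p+2}}\|\nabla v\|_b.
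$$

If $n=3$, interpolate $L^{3p}$ between $L^\rho$ and $L^6$, with weight $\frac{4(p-1)}{p(4-p)}$ on $L^6$. The interior term is at most

$$
\|u\|_{3p}^p\|\nabla u\|_2\|\nabla v\|_6\lesssim E^{\frac12+\frac p{4-p}}\|\nabla v\|_6 .
$$

In both dimensions the power of $E$ is less than $1$, because $p<4/n$. The norm of $\nabla v$ is integrable on $(0,T)$ by Proposition 2.1(ii). For $\lambda<0$, (4.7) now gives $E\lesssim1$.

For $\lambda>0$, $n=2$ and $p\le\frac43$, the Gagliardo–Nirenberg inequality gives $\|u\|_\rho^\rho\lesssim ME^{p/2}\le ME^{2/3}$. Hence $E\lesssim M^3$. Inserting this in (4.5), we find

$$
M(t)\le M(t_0)+C(t-t_0)^{1/4}M(t).
$$

Thus $M$ at most doubles on intervals of a fixed length, and both $M$ and $E$ are bounded.

*Step 4: case (iii).* Fix $t$ and write $E=E(t)$. We first show that $F(u)$ has half a derivative in time, with a bound polynomial in $E$.

For $0\le t_1<t_1+\eta\le t$, pair $\partial_tw=i\Delta w+i\lambda F(u)$ with $\delta_\eta w(t_1)\in H^1_0$ and integrate over $[t_1,t_1+\eta]$. This gives

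$$
\|\delta_\eta w(t_1)\|_2^2\lesssim\eta E.
$$

Also $\|\delta_\eta k\|_{\mathcal H^0}\lesssim\eta^{1/2}$.

Since $1-\frac2q=\frac{p(1-s_c)}\rho$, (3.2) gives $Z(u;J)\le1$ whenever $J\subset[0,t]$ and $|J|\le\ell:=E^{-1/(1-s_c)}$. Apply Lemma 3.1 to $u$ and $u(\cdot+\eta)$ on such an interval $J\subset[0,t-\eta]$. For every admissible $(a_1,b_1)$ we get

$$
\|\delta_\eta u\|_{L^{a_1}(J;L^{b_1})}\lesssim(\eta E)^{1/2}. \tag{4.8}
$$

Choose an admissible pair $(a,b)$ with $2<a<q$, and put $\frac1{b_1}=\frac2\rho-\frac1b$. From $p\ge\frac4n$ and $\frac1b>\frac12-\frac1n$ we get $2\le b_1<\rho$. The corresponding $a_1$ satisfies $\frac1{a'}-\frac1{a_1}=1-\frac2q$. Hölder's inequality and (4.8) give

$$
\|\delta_\eta F(u)\|_{L^{a'}(J;L^{b'})}\lesssim E^{p/\rho}\ell^{1-\frac2q}(\eta E)^{1/2}=(\eta E)^{1/2}.
$$

Moreover $2\le(p+1)b'\le\rho$, so $\|F(u)\|_{b'}\lesssim E$.

Let $G=1_{[0,t']}F(u)$, where $t'\le t$. Sum the preceding estimate over $O(\ell^{-1})$ intervals, and use the fixed-time bound near the two endpoints. For all $\eta>0$ we obtain

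$$
\|\delta_\eta G\|_{L^{a'}(\mathbb R;L^{b'})}\lesssim\eta^{1/2}E^\beta,\qquad\beta=\frac12+\frac1{a'(1-s_c)}\ge1. \tag{4.9}
$$

Let $P_N$ be smooth dyadic projections to $|\tau|\approx N$, and let $\widetilde P_N$ be slightly wider ones with $\widetilde P_NP_N=P_N$. The kernel of $\widetilde P_N$ has mean zero, so (4.9) implies

$$
\|\widetilde P_NG\|_{L^{a'}L^{b'}}\lesssim N^{-1/2}E^\beta.
$$

Proposition 2.1 gives $\|\partial_tBP_Nk\|_{L^aL^b}\lesssim N^{1-s/2}$.

Take $k^\flat=P_{\le N_0}k$ and $k^\sharp=\sum_{N>N_0}P_Nk$. By (2.1), the norm of $\partial_tk^\flat$ in (4.7) is $O(N_0^{1-s/2})$. Since $s>1$, we can sum over $N>N_0$, and (4.7) becomes

$$
E\lesssim E^{1/3}N_0^{1-s/2}+E^\beta N_0^{-(s-1)/2}.
$$

Choose $N_0\approx E^\gamma$. Both powers of $E$ on the right are less than $1$ if

$$
\gamma(2-s)<\tfrac43\qquad\text{and}\qquad\gamma(s-1)>2\beta-2.
$$

As $a\downarrow2$, the quantity $2\beta-2$ tends to $\frac{s_c}{1-s_c}$. Suitable $a$ and $\gamma$ therefore exist whenever

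$$
3s_c(2-s)<4(1-s_c)(s-1).
$$

This is the condition $s>1+\frac{3s_c}{4-s_c}$. Hence $E\lesssim1$. ∎

### 4.3. Proof of Theorems 1.2 and 1.4

*Proof of Theorem 1.2.* We first show that the $L^2$ solution with datum $d\in\mathcal D^s$ is global. In case (a) we have $s\ge\kappa$, so this is Theorem 1.3. Cases (b) and (c) with $p\le1$ are contained in (a).

In the remaining cases $s\ge1$, and Proposition 4.2(i) applies. Fix $T$. By Propositions 3.3 and 4.2, the solutions $u_j$ with data $d_j$ are bounded in $H^1$ up to time $T$, uniformly in $j$. By Proposition 3.2 they exist on $[0,T]$, and by (3.2) they are $A$-bounded for a common $A$. Proposition 3.4 with $s=1$ gives a solution with datum $d$ on $[0,T]$.

It remains to prove regularity and continuous dependence on $[0,T]$. By Proposition 3.2, all data in a $\mathcal D^0$-neighbourhood of $d$ have $A$-bounded solutions, with a common $A$. This neighbourhood contains $\tilde d_j$ for all large $j$ and all $\tilde d$ close to $d$, because

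$$
\|\tilde d_j-d\|_{\mathcal D^0}\le\|\tilde d-d\|_{\mathcal D^0}+\|d_j-d\|_{\mathcal D^0}.
$$

We conclude by Lemma 3.1 if $s=0$, by Proposition 3.4 if $0<s<2$, and by Proposition 3.3 if $s=2$. ∎

*Proof of Theorem 1.4.* For a datum in $\mathcal D^2$, Proposition 3.3(i) gives a local solution. Proposition 4.2(iii) with $s=2$ bounds its $H^1$ norm on bounded time intervals. By (3.2) and Proposition 3.3(ii), its $H^2$ norm is bounded as well. The solution is therefore global and depends continuously on the datum. This settles $s=2$.

Now let $1\le s<2$ and fix $T$. The solutions $u_j$ with data $d_j$ are global. They are bounded in $L^\infty(0,T;H^1)$, uniformly in $j$ and on bounded sets of data. In case (a) this follows from Proposition 4.2(iii), and in case (b) from Proposition 4.2(ii) and (3.7).

By (3.2), the $u_j$ are $A$-bounded for a common $A$. Proposition 3.4 gives existence and continuous dependence in $C([0,T];H^s)$, and Lemma 3.1 gives uniqueness. ∎

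## References

[1] C. Audiard, Global Strichartz estimates for the Schrödinger equation with non zero boundary conditions and applications, Ann. Inst. Fourier 69 (2019); arXiv:1702.06792.

[2] J. Bergh, J. Löfström, *Interpolation Spaces*, Springer, 1976.

[3] J. L. Bona, R. Scott, Solutions of the Korteweg–de Vries equation in fractional order Sobolev spaces, Duke Math. J. 43 (1976).

[4] J. L. Bona, S.-M. Sun, B.-Y. Zhang, Nonhomogeneous boundary-value problems for one-dimensional nonlinear Schrödinger equations, J. Math. Pures Appl. 109 (2018); arXiv:1503.00065.

[5] C. Bu, K. Tsutaya, C. Zhang, Nonlinear Schrödinger equation with inhomogeneous Dirichlet boundary data, J. Math. Phys. 46 (2005).

[6] T. Cazenave, *Semilinear Schrödinger Equations*, Courant Lecture Notes 10, AMS, 2003.

[7] J. Colliander, J. Holmer, N. Tzirakis, Low regularity global well-posedness for the Zakharov and Klein–Gordon–Schrödinger systems, Trans. Amer. Math. Soc. 360 (2008).

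[8] E. Fan, Y. Li, X. Liu, Local and global well-posedness for the nonlinear Schrödinger equation with nonhomogeneous boundary conditions, arXiv:2606.03064 (2026).

[9] R. T. Glassey, On the blowing up of solutions to the Cauchy problem for nonlinear Schrödinger equations, J. Math. Phys. 18 (1977).

[10] J. Holmer, The initial-boundary value problem for the 1D nonlinear Schrödinger equation on the half-line, Differential Integral Equations 18 (2005).

[11] T. Kato, On nonlinear Schrödinger equations, Ann. Inst. H. Poincaré Phys. Théor. 46 (1987). See also [6, Chapter 4].

[12] M. Keel, T. Tao, Endpoint Strichartz estimates, Amer. J. Math. 120 (1998).

[13] H. Pecher, Solutions of semilinear Schrödinger equations in $H^s$, Ann. Inst. H. Poincaré Phys. Théor. 67 (1997).

[14] Y. Ran, S.-M. Sun, B.-Y. Zhang, Nonhomogeneous boundary value problems of nonlinear Schrödinger equations in a half plane, SIAM J. Math. Anal. 50 (2018); arXiv:1609.05418.

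[15] W. Strauss, C. Bu, An inhomogeneous boundary value problem for nonlinear Schrödinger equations, J. Differential Equations 173 (2001).

[16] L. Tartar, Interpolation non linéaire et régularité, J. Funct. Anal. 9 (1972).

[17] Y. Tsutsumi, $L^2$-solutions for nonlinear Schrödinger equations and nonlinear groups, Funkcial. Ekvac. 30 (1987).

[18] H. Uchizono, T. Wada, Continuous dependence for nonlinear Schrödinger equation in $H^s$, J. Math. Sci. Univ. Tokyo 19 (2012).

[19] A. Vargas, L. Vega, Global wellposedness for 1D non-linear Schrödinger equation for data with an infinite $L^2$ norm, J. Math. Pures Appl. 80 (2001).
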